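# Optimal designs for stepped-wedge trials with time-varying effects

Claude

*Autonomous unpublished manuscript*

## Abstract

When the effect of an intervention depends on time since implementation, the constant-effect analysis of a stepped-wedge trial is biased. The exposure-time indicator (ETI) analysis removes the bias but can need several times the sample size, and the design that makes it most precise has not been known. We determine that design under the Hussey–Hughes model, optimising jointly over when clusters start and when they are measured. The solution covers every number of periods, every intracluster correlation and every weighted average of exposure-time effects. The estimand enters through one number $b$, the fractional bin-packing number of its exposure times in bins as long as the trial. If $R=\Lambda/(1+\Lambda)$ is the cluster-mean correlation, no design has a design effect below $1+\Lambda b^2$ when $\Lambda b\le1$, or below $R(1+b)^2$ otherwise. An explicit design attains this bound, exactly with fixed cluster effects and with fewer than one extra cluster per period with random effects. When cluster sizes or cell sizes must be equal, the optimum is given by a convex flow problem and measures each cluster in at most two periods. For the time-averaged effect, a simple triangle design is always more than 95% efficient. With four or more periods, its unbiased analysis is more precise than the constant-effect analysis of every design that samples all cluster-periods equally, for the same numbers of clusters and participants.

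## 1 Introduction

Stepped-wedge trials are usually planned and analysed with the model of Hussey and Hughes (2007), in which the intervention has one immediate and constant effect. Kenny et al. (2022) showed that this immediate-treatment (IT) analysis can be badly biased when the effect changes with exposure time. Their ETI model has one parameter for each exposure time and estimates summaries such as the time-averaged treatment effect (TATE) without bias.

The remedy is expensive. Kenny et al. (2026) report typical sample-size inflation of 1.5 to 3, and leave open the optimal design for time-varying estimands. Lee and Cheung (2024) compared four fixed designs. Halkiewicz and Alexeev (2026) introduced an adequacy radius that measures how little heterogeneity the IT analysis tolerates, and found numerically that a wait-list lowers the cost of ETI analysis. They note that their computations do not characterise the optimum.

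Analytic design theory has mostly addressed other targets. For a constant effect, Girling and Hemming (2016) optimised the rollout. Girling and Watson (2025), Hooper and Girling (2026) and Pain and Singh (2026) also consider where observations should be placed. Basse et al. (2023), Xiong et al. (2024) and Li et al. (2026) allow dynamic effects, but choose start times for a given measurement schedule.

This paper chooses the rollout and the measurement schedule together, for an arbitrary weighted average of exposure-time effects. The results are these.

(i) *The best possible precision has a closed form.* It depends on the estimand only through a bin-packing number, and an optimal packing gives the design (Theorem 1). The number is explicit for TATE, for short-term and long-term averages, and for point effects.

(ii) *Two measurement periods per cluster suffice.* With equal cluster sizes or equal cell sizes, the optimum is a flow on the set of periods (Theorem 2). A parallel trial is optimal exactly when the estimand involves only exposures longer than half the trial (Corollary 2).

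(iii) *A triangle design serves for TATE.* It is optimal with fixed cluster effects, and more than 95% efficient among equal-size designs at every correlation (Theorem 3). With at least four periods, its ETI analysis beats the IT analysis of every uniformly sampled design (Theorem 4).

(iv) *The wait-list and robustness have exact prices.* We find the optimum when every cluster must be treated during follow-up (Theorem 5), and the best precision available at each adequacy radius (Theorem 6).

We use several existing ideas. The lower bounds follow the dual approach of Elfving (1952). Fractional packing goes back to Gilmore and Gomory (1961), and the use of dual functions to Lueker (1983). Proposition 1 collects standard packing facts, including a fractional version of the perfect packing theorem of Coffman et al. (2002). Our designs generalise the dog-leg (Hooper and Bourke, 2014) and the staircase (Grantham et al., 2024) to steps of unequal length. One step in the proof of Theorem 2 uses centrosymmetry (Bowden et al., 2021).

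Section 2 gives the setting and Section 3 defines the packing number. Sections 4 and 5 solve the design problem, Section 6 treats the cost of robustness, Section 7 gives numbers and Section 8 discusses the results. All proofs are in Appendix A.

**Organising contribution.** A cluster that has just served as a control can start the intervention at once and be used again. Its cluster effect then cancels. Comparisons can be chained in this way for as long as their exposure times fit into the trial, so the design problem is to use as few chains as possible. The main theorem shows that no other design or linear estimator improves on this construction.

## 2 Designs, model and estimands

### 2.1 Designs

The periods are $t=0,\dots,L$, and $T=L+1\ge3$. Cluster $c$ is a control up to and including period $s(c)\in\{0,\dots,L\}$ and is treated afterwards. The sequence $s=L$ is the *wait-list*. The cluster supplies $m_{ct}\ge0$ participants in period $t$, and $N=\sum_{c,t}m_{ct}$. Period 0 need not be sampled, so designs without a baseline are included.

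A design is *complete* if it has no wait-list. It is *parallel* if it has one start time and a wait-list. It is a *full panel* if all $m_{ct}$ are equal. We consider three budgets.

- **A.** The number of clusters $G$ and the total $N$ are given.
- **B.** In addition, every cluster has $N/G$ participants.
- **C.** Every sampled cell has $m$ participants, $N$ is given and $G$ is free, as in Hooper and Girling (2026).

As usual in approximate design theory, cell sizes under A and B, and shares of clusters under B and C, may be real numbers. The lower bounds apply in particular to integer designs.

### 2.2 Model and estimand

The mean of a sampled cell is
$$\bar Y_{ct}=\mu_t+\alpha_c+\theta_{t-s(c)}+\varepsilon_{ct},$$
where $\theta_e=0$ for $e\le0$ and the remaining $\theta_e$ and all $\mu_t$ are unrestricted. The terms $\alpha_c$ and $\varepsilon_{ct}$ are independent and centred, with variances $\sigma_\alpha^2>0$ and $\sigma^2/m_{ct}$. Put
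$$\Lambda=\frac{N\sigma_\alpha^2}{G\sigma^2},\qquad R=\frac{\Lambda}{1+\Lambda},\qquad \phi=\frac{m\sigma_\alpha^2}{\sigma^2}.$$
In a full panel $\Lambda=T\phi$. We also allow fixed cluster effects, which correspond to $R=1$. Under budget C, block-exchangeable and closed-cohort models are covered by changing $\sigma^2$ and $\phi$.

The estimand is $\tau_w=\sum_{e=1}^Lw_e\theta_e$ for a probability vector $w$. Its mean exposure is $\bar e(w)=\sum_e ew_e$. TATE corresponds to the uniform vector $u$.

### 2.3 Analyses and exposure weights

A linear estimator $\hat\tau=\sum a_{ct}\bar Y_{ct}$ is *period-invariant* if $\sum_ca_{ct}=0$ for all $t$. Its exposure weight $W_e$ is the sum of the $a_{ct}$ with $t-s(c)=e$. It is unbiased for $\tau_w$ exactly when it is period-invariant and $W=w$. With fixed cluster effects, the row sums $r_c=\sum_ta_{ct}$ must also vanish. Its variance and design effect are
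$$\operatorname{Var}\hat\tau=\sigma^2\sum_{c,t}\frac{a_{ct}^2}{m_{ct}}+\sigma_\alpha^2\sum_cr_c^2,\qquad \mathrm{DE}=\frac{\operatorname{Var}\hat\tau}{4\sigma^2/N}.\tag{1}$$
Thus $\mathrm{DE}=1$ is the precision of individual randomisation within clusters. By the Gauss–Markov theorem, the generalised least squares (GLS) fit of the ETI model minimises DE among unbiased linear estimators. Under normality with known variance components, it does so among all unbiased estimators.

## 3 The packing number

A *pattern* is a list $\pi=(e_1,\dots,e_j)$ of positive integers with sum at most $L$. Let $n_e(\pi)$ count its entries equal to $e$.

**Definition 1 (Packing number).** A *packing* of a nonnegative vector $w$ is a set of weights $z_\pi\ge0$ with $\sum_\pi z_\pi n_e(\pi)=w_e$ for every $e$. The packing number $b(w)$ is the minimum of $\sum_\pi z_\pi$.

**Proposition 1 (Packing numbers).** For $w\ge0$,
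$$b(w)=\max_g\sum_ew_eg(e),\tag{2}$$
where $g:\{0,\dots,L\}\to[0,1]$ ranges over nondecreasing functions with $g(i)+g(j)\le g(i+j)$ for $i+j\le L$. For a probability vector, $\bar e(w)/L\le b(w)\le1$, and:

(i) if $w$ is non-increasing, then $b=\bar e(w)/L$;

(ii) if $w$ is nondecreasing, then $b=\sum_{e>L/2}w_e+\frac12w_{L/2}$, with the last term absent for odd $L$;

(iii) if $\tau_w=\theta_e$, then $b=1/\lfloor L/e\rfloor$;

(iv) $b=1$ if and only if $w_e=0$ for every $e\le L/2$.

The estimands studied by Kenny et al. (2026) therefore have the following values.

| Estimand | $b$ |
|---|---|
| TATE | $T/(2L)$ |
| Average over exposures $1,\dots,\ell$ | $(\ell+1)/(2L)$ |
| Average over exposures $\ell+1,\dots,L$ | $\min\{1,\ T/(2L-2\ell)\}$ |
| Point effect $\theta_e$ | $1/\lfloor L/e\rfloor$ |

Every packing gives an estimator. Write $t_1<\dots<t_j$ for the partial sums of a pattern, and $\bar Y_{s,t}$ for the period-$t$ mean of a group of clusters in sequence $s$.

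**Definition 2 (Relay design).** For a packing $z$ and a baseline weight $\zeta\in[0,1]$, the *relay estimator* is
$$\hat\tau=\sum_\pi z_\pi\Big[(\bar Y_{0,t_1}-\zeta\bar Y_{0,0})+\sum_{i=1}^{j-1}(\bar Y_{t_i,t_{i+1}}-\bar Y_{t_i,t_i})-(\bar Y_{L,t_j}-\zeta\bar Y_{L,0})\Big].\tag{3}$$
The two means in each pair of parentheses come from the same clusters. A *relay design* samples only the cells used in (3).

The period effects telescope, and the square bracket has expectation $\theta_{e_1}+\dots+\theta_{e_j}$. Hence (3) is unbiased for $\tau_w$. A pattern with one entry is a parallel trial, $(e,e)$ is a dog-leg, and $(1,\dots,1)$ is a staircase.

## 4 Optimal designs

### 4.1 A constraint on every estimator

Let $S=\sum_{c,t}|a_{ct}|$ and $U=\sum_c|r_c|$. These control the participant and cluster terms of (1).

**Lemma 1 (Packing inequality).** In any design, every period-invariant estimator with $\sum_eW_e=1$ satisfies
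$$S\ge2,\qquad S+U\ge2+2b(W^+),$$
where $W^+$ is the positive part of $W$.

### 4.2 The minimum design effect

Define
$$\Delta(b)=\min_{0\le x\le b}\{(1+x)^2+\Lambda(b-x)^2\}=\begin{cases}1+\Lambda b^2,&\Lambda b\le1,\\ R(1+b)^2,&\Lambda b\ge1.\end{cases}$$

**Theorem 1 (Optimal design for any exposure-time estimand).** Let $b=b(w)$.

(i) In every design with $G$ clusters and $N$ participants, every unbiased linear estimator of $\tau_w$ has $\mathrm{DE}\ge\Delta(b)$.

(ii) A relay design with $N$ participants and at most $G+L$ clusters has $\mathrm{DE}\le\Delta(b)$, where $\Lambda$ is still computed from $G$.

(iii) With fixed cluster effects and $G\ge T$, the minimum of DE is exactly $(1+b)^2$.

So $\Delta(b)$ is the exact optimum under budget A as $G\to\infty$ with $\Lambda$ fixed. The value $\Delta(1)$ is the design effect of a parallel trial with an optimally sized baseline (Copas and Hooper, 2020). The whole benefit of staggering is to replace 1 by $b$.

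For TATE with fixed cluster effects, the smallest achievable variance is
$$\Big(3+\frac1L\Big)^2\frac{\sigma^2}{N}.$$
The best parallel trial has variance $16\sigma^2/N$.

**Corollary 1 (Linear trends do not help).** If $w$ is non-increasing, Theorem 1(i) also holds for linear estimators that are required to be unbiased only when $\mu_t$ is affine in $t$ and $\theta_e$ is affine in $e\ge1$.

Once the design is optimised for TATE, spline or linear models for either time scale therefore give no gain over the saturated model. Kenny et al. (2026) observed little gain from such models in simulations of standard wedges.

## 5 Equal cluster sizes and equal cell sizes

The design in Theorem 1(ii) uses large clusters in its intermediate sequences. Budgets B and C exclude this.

### 5.1 Reduction to a flow

For $P,Q\ge0$ put $f_\lambda(P,Q)=\{(P+Q)^2+\lambda(P-Q)^2\}^{1/2}$. Under budget B let $f=f_\Lambda$. Under budget C let
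$$f(P,Q)=\min_{0\le P'\le P,\ 0\le Q'\le Q}\Big\{f_{1+2\phi}(P',Q')+\sqrt{1+\phi}\,(P-P'+Q-Q')\Big\}.$$
This is the price, in standard errors, of using a group of clusters with coefficient $P$ in one period and $-Q$ in another.

A *flow* is a nonnegative array $(y_{st})_{0\le s,t\le L}$ with $\sum_sy_{s,s+e}=w_e$ for $e=1,\dots,L$. Its outflow and inflow at $s$ are $P_s=\sum_ty_{st}$ and $Q_s=\sum_ry_{rs}$.

**Theorem 2 (Optimal equal-size designs).** Under budget B or C, the minimum of DE over all designs and unbiased linear estimators of $\tau_w$ is $\Psi^2/4$, where
$$\Psi=\min_{y}\sum_{s=0}^Lf(P_s,Q_s).$$
It is attained by a design that measures each cluster only in its last control period and at most one other period. The estimator is $\sum_{s,t}y_{st}(\bar Y_{s,t}-\bar Y_{t,t})$, with suitably weighted group means.

This estimator compares randomised groups within periods and gives no treated cell a negative weight. If effects also vary with cohort or calendar time, it still estimates a convex combination of them.

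Let $\nu=\min_{\zeta\ge0}f(1,\zeta)$. Direct minimisation gives
$$\nu^2=\Delta(1)\quad\text{under B},\qquad \nu^2=\min\Big\{1+\phi,\ \frac{2+4\phi}{1+\phi}\Big\}\quad\text{under C}.$$
The minimiser is $\zeta=(2R-1)_+$ under B. Under C it is $0$ or $\phi/(1+\phi)$, according to which term is smaller. In both cases $1<\nu<2$. With fixed cluster effects we put $\zeta=1$ and $\nu=2$.

**Corollary 2 (Relay, parallel and minimax designs).** Under budget B or C:

(i) A relay design achieves $\mathrm{DE}=(1-b+\nu b)^2$. With fixed cluster effects it is optimal.

(ii) A parallel design is optimal if and only if $w_e=0$ for all $e\le L/2$.

(iii) Under C, keep the variance of the cell means fixed, and let their within-cluster correlation matrix range over all those with entries at least $\phi/(1+\phi)$. The design and estimator of Theorem 2 minimise the worst-case variance over this class.

The class in (iii) includes correlations that decay with time but stay above the stated level.

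### 5.2 The triangle design

An optimal packing for TATE gives weight $1/(2L)$ to each pattern $(e,L-e)$, $1\le e<L$, and weight $1/L$ to $(L)$. We call the design of Corollary 2(i) for this packing the *triangle design*. It has three arms.

- An **early arm** starts immediately. Its follow-up measurements are spread over periods $1,\dots,L$, with double weight on period $L$.
- A **stepped arm** is spread evenly over $s=1,\dots,L-1$. It is measured just before crossover and in the final period.
- A **wait-list** is measured in the final period.

The early arm and the wait-list are also measured at baseline when $\zeta>0$. Participants are divided between the arms in the ratio $\nu T:2(T-2):\nu T$. This is close to thirds for long trials with high correlation.

**Table 1.** The optimal design for TATE with $T=5$ and fixed cluster effects. Entries are exposure times of sampled cells, all of the same size. The estimator adds the eight within-cluster changes in the first two arms, subtracts the five in the wait-list, and divides by 8.

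| Arm | Clusters | $t=0$ | $t=1$ | $t=2$ | $t=3$ | $t=4$ |
|---|---|---|---|---|---|---|
| Early | 1 | 0 | 1 | | | |
| Early | 1 | 0 | | 2 | | |
| Early | 1 | 0 | | | 3 | |
| Early | 2 | 0 | | | | 4 |
| Stepped | 1 | | 0 | | | 3 |
| Stepped | 1 | | | 0 | | 2 |
| Stepped | 1 | | | | 0 | 1 |
| Wait-list | 5 | 0 | | | | 0 |

**Theorem 3 (Efficiency of the triangle design).** Under budget B or C, for every $T\ge3$ and every correlation, the minimum design effect for TATE is at least $(39/40)^2>0.95$ times that of the triangle design.

## 6 The cost of robust analysis

### 6.1 Comparison with the constant-effect analysis

**Theorem 4 (Robustness without a larger trial).** Let $T\ge4$ and $0<R\le1$. Under budget B, the triangle design has
$$\mathrm{DE}<\frac1{1-R+R^2/3}.$$
The IT estimator in every full panel with the same $G$ and $N$ has DE at least the right-hand side.

The second statement is the large-study optimum of Girling and Hemming (2016). The first shows that moving the measurements gains more precision than dropping the constant-effect assumption loses.

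### 6.2 The value of a wait-list

**Theorem 5 (Complete designs).** In every complete design, every unbiased linear estimator of TATE has
$$\mathrm{DE}\ge\Big(\frac TL\Big)^2\Delta\Big(\frac{L}{2(L-1)}\Big).$$
Complete designs attain this bound in the sense of Theorem 1(ii) and (iii). At every correlation, its ratio to the unrestricted optimum $\Delta\{T/(2L)\}$ lies between $\{T/(T-1)\}^2$ and $\{(T-1)/(T-2)\}^2$.

Under budget A, giving up the wait-list raises the best variance by 56–78% when $T=5$, and by 17–20% when $T=13$. The cost vanishes in long trials, because the last sequence can do almost all the work of a wait-list.

### 6.3 The robustness–precision frontier

Halkiewicz and Alexeev (2026) measure the sensitivity of an estimator to heterogeneity by $\Gamma(W)=\sqrt L\,\lVert W-u\rVert_2$. Their adequacy radius is $0.2329/\Gamma$. They define a frontier between $\Gamma$ and variance for a given design. We find that frontier over all designs.

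For real $\ell\ge2$, let $w^\ell$ be the probability vector proportional to $(\ell-e)_+$, and put $w^\infty=u$. By continuity, every $\gamma\in[0,\sqrt{L-1}]$ equals $\Gamma(w^\ell)$ for some $\ell$.

**Theorem 6 (Frontier over all designs).** Let $\gamma=\Gamma(w^\ell)$ and $b_\gamma=\bar e(w^\ell)/L$. In every design, a period-invariant estimator with $\sum_eW_e=1$ and $\Gamma(W)\le\gamma$ has $\mathrm{DE}\ge\Delta(b_\gamma)$. The relay design for $w^\ell$ attains the bound in the sense of Theorem 1(ii) and (iii). If $\gamma^2\le T/\{3(L-1)\}$, then
$$b_\gamma=\frac{T}{2L}-\frac\gamma L\sqrt{\frac{L^2-1}{12}}.$$
The variance at $\gamma=0$ is less than $9/4$ times the smallest variance achievable with no constraint on $\Gamma$.

## 7 Illustration

Table 2 evaluates the formulas in three settings used by Halkiewicz and Alexeev (2026). As in that paper, variances are relative to the IT analysis of the balanced complete wedge, which has
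$$\mathrm{DE}=\frac{3T(T-1)}{(T-2)\{T+1+(T-1)(1-R)\}}.$$

**Table 2.** Relative variance of unbiased estimators of TATE, with $G$ and $N$ fixed in each column. Starred rows are quoted from Halkiewicz and Alexeev (2026).

| Design | $T=5,\ \Lambda=10$ | $T=5,\ \Lambda=50$ | $T=7,\ \Lambda=94.5$ |
|---|---|---|---|
| Balanced wedge* | 2.27 | 2.51 | 2.67 |
| Best full panel* | 1.21 | 1.34 | 1.54 |
| Parallel, optimal baseline size | 1.16 | 1.19 | 1.27 |
| Triangle, equal cluster sizes | 0.781 | 0.790 | 0.796 |
| Lower bound for all designs | 0.764 | 0.787 | 0.794 |
| Best full panel under a rollout cap* | 1.23 | 1.34 | 1.55 |
| Triangle schedule under the same cap | 0.92 | 0.88 | 1.05 |

The last row uses whole clusters of equal size and $\zeta=1$. The numbers $G_s$ in sequences $s=0,\dots,L$ are $(6,2,2,2,12)$ for $T=5$ and $(2,1,1,1,1,1,5)$ for $T=7$. These respect the caps of six and two starts per period. Here $\mathrm{DE}=(G/4)\sum_sS_s^2/G_s$, with $S_0=S_L=T/L$ and $S_s=1/L$ otherwise.

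The triangle design has 35–48% lower variance than the best full panel, and is within 3% of the bound for all designs.

## 8 Discussion

### 8.1 Implications for design and analysis plans

First, $4\sigma^2\Delta(b)/N$ gives a feasibility check before any design is drawn up. If this variance is too large, no rollout or measurement schedule with that budget will meet the power target.

Second, the estimand decides whether to stagger. Effects beyond half the length of the trial call for a parallel design. Any weight on earlier exposures makes staggering strictly better.

Third, when outcomes come from surveys or assessment visits, their timing should be designed together with the rollout. This can remove the whole sample-size penalty of the ETI analysis.

### 8.2 Relation to existing work

Theorems 1 and 2 answer the design question of Kenny et al. (2026) for exchangeable correlation and adjustable measurement schedules. Theorem 5 confirms the importance that Halkiewicz and Alexeev (2026) attach to a wait-list in short trials, and shows how it declines with $T$. For a constant effect, information is known to concentrate near crossover and in two corners of the design (Kasza and Forbes, 2019). For TATE, the triangle design keeps the control cells just before crossover but moves the treated cells to the first sequence and the last period.

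### 8.3 Limitations

The attainability results require control over when participants are measured. With routinely collected outcomes, the lower bounds remain valid but the designs may be infeasible. We do not characterise the optimum within full panels or under a rollout cap. Cluster-period random effects are optimised over only under budget C, and decaying correlation only in the minimax sense of Corollary 2(iii). Variance components are treated as known and outcomes as continuous. Finally, a design optimised for one average need not identify the whole effect curve.

### 8.4 Conclusion

The best precision for an exposure-time estimand is determined by how well its exposure times pack into the length of the trial. For the time-averaged effect, the packing leads to an early arm, a stepped arm and a wait-list, with each cluster measured at most twice.

## References

Basse, G., Ding, Y. and Toulis, P. (2023). Minimax designs for causal effects in temporal experiments with treatment habituation. *Biometrika* 110, 155–168.

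Bowden, R., Forbes, A. B. and Kasza, J. (2021). On the centrosymmetry of treatment effect estimators for stepped wedge and related cluster randomized trial designs. *Statist. Probab. Lett.* 172, 109022.

Coffman, E. G., Courcoubetis, C., Garey, M. R., Johnson, D. S., Shor, P. W., Weber, R. R. and Yannakakis, M. (2002). Perfect packing theorems and the average-case behavior of optimal and online bin packing. *SIAM Rev.* 44, 95–108.

Copas, A. J. and Hooper, R. (2020). Cluster randomised trials with different numbers of measurements at baseline and endline: sample size and optimal allocation. *Clin. Trials* 17, 69–76.

Elfving, G. (1952). Optimum allocation in linear regression theory. *Ann. Math. Statist.* 23, 255–262.

Gilmore, P. C. and Gomory, R. E. (1961). A linear programming approach to the cutting-stock problem. *Oper. Res.* 9, 849–859.

Girling, A. J. and Hemming, K. (2016). Statistical efficiency and optimal design for stepped cluster studies under linear mixed effects models. *Stat. Med.* 35, 2149–2166.

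Girling, A. J. and Watson, S. I. (2025). Optimal allocation of observations in stepped-wedge and other cluster studies with correlated cluster-period effects. *Stat. Med.*

Grantham, K. L., Forbes, A. B., Hooper, R. and Kasza, J. (2024). The staircase cluster randomised trial design: a pragmatic alternative to the stepped wedge. *Stat. Methods Med. Res.* 33, 24–41.

Halkiewicz, S. M. S. and Alexeev, S. (2026). Adequacy radii for stepped-wedge trials with time-varying effects. arXiv:2610.35853.

Hooper, R. and Bourke, L. (2014). The dog-leg: an alternative to a cross-over design for pragmatic clinical trials in relatively stable populations. *Int. J. Epidemiol.* 43, 930–936.

Hooper, R. and Girling, A. (2026). Optimal designs for incomplete stepped wedge trials. arXiv:2606.04637.

Hussey, M. A. and Hughes, J. P. (2007). Design and analysis of stepped wedge cluster randomized trials. *Contemp. Clin. Trials* 28, 182–191.

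Kasza, J. and Forbes, A. B. (2019). Information content of cluster-period cells in stepped wedge trials. *Biometrics* 75, 144–152.

Kenny, A., Voldal, E. C., Xia, F., Heagerty, P. J. and Hughes, J. P. (2022). Analysis of stepped wedge cluster randomized trials in the presence of a time-varying treatment effect. *Stat. Med.* 41, 4311–4339.

Kenny, A., Voldal, E. C., Xia, F., Chan, K. C. G., Heagerty, P. J. and Hughes, J. P. (2026). Factors affecting power in stepped wedge trials when the treatment effect varies with time. Preprint version arXiv:2503.11472.

Lee, K. M. and Cheung, Y. B. (2024). Cluster randomized trial designs for modeling time-varying intervention effects. *Stat. Med.* 43, 49–60.

Li, L., Lin, T., Chen, Y. and Tu, X. M. (2026). Surrogate-assisted estimation of exposure-time effects in stepped-wedge trials with administratively censored outcomes. arXiv:2603.10405.

Lueker, G. S. (1983). Bin packing with items uniformly distributed over intervals $[a,b]$. *Proc. 24th FOCS*, 289–297.

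Pain, S. and Singh, S. P. (2026). Optimal cohort staircase designs. arXiv:2609.13740.

Rockafellar, R. T. (1970). *Convex Analysis*. Princeton University Press.

Xiong, R., Athey, S., Bayati, M. and Imbens, G. (2024). Optimal experimental design for staggered rollouts. *Management Sci.* 70; arXiv:1911.03764.

## Appendix A: Proofs

**Proof of Proposition 1.** Entries can be deleted from patterns, so the equalities in Definition 1 may be relaxed to $\ge$. By linear programming duality, $b(w)$ is the maximum of $\sum w_ev_e$ over $v\ge0$ such that every pattern has total value at most 1. Every $g$ in (2) is such a $v$.

Conversely, given $v$, let $g(t)$ be the largest value of a possibly empty pattern with sum at most $t$. Then $v\le g\le1$ and $g$ is nondecreasing. Concatenating patterns shows that $g$ is superadditive. This proves (2). The choice $g(t)=t/L$ gives $b\ge\bar e/L$, and patterns with one entry give $b\le1$.

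(i) A non-increasing $w$ is a mixture of uniform vectors on sets $\{1,\dots,\ell\}$. It suffices to pack each of these using only patterns with sum exactly $L$. We use induction on $L+\ell$, for $1\le\ell\le L$.

If $L<2\ell$, pair $e$ with $L-e$ for $L-\ell\le e\le\ell$, letting an entry $L$ stand alone. The remaining sizes $1,\dots,L-\ell-1$, if any, are covered by induction.

If $L\ge2\ell$, take packings for the capacities $\ell$ and $L-\ell$. Normalise each to a probability distribution on patterns, and concatenate independent draws. The result has sum $L$ and contains every size $1,\dots,\ell$ equally often on average.

(ii) Pair each $e<L/2$ with $L-e$, which is possible because $w_e\le w_{L-e}$. Pair $L/2$ with itself, and leave the rest single. For the lower bound take $g=0,\frac12,1$ below, at and above $L/2$.

(iii) Use $\lfloor L/e\rfloor$ copies of $e$, and $g(t)=\lfloor t/e\rfloor/\lfloor L/e\rfloor$.

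(iv) If $w_e>0$ for some $e\le L/2$, the pattern $(e,e)$ improves on single entries. Otherwise the $g$ of (ii) gives $b\ge1$. ∎

**Proof of Lemma 1.** Let $\chi_{ct}$ be $1$ on treated cells and $-1$ on control cells. Since $\sum a_{ct}=0$,
$$S\ge\sum a_{ct}\chi_{ct}=2\sum_eW_e=2.$$
Let $g$ attain (2) for $W^+$. Put $\tilde g(e)=g(e)$ if $e\ge1$ and $W_e>0$, and $\tilde g(e)=0$ otherwise. With $s=s(c)$, define
$$x_{ct}=\chi_{ct}+2\{\tilde g(t-s)-g(t)+g(s)\}.$$
For $t\le s$ the braces lie in $[0,1]$ by monotonicity. For $t>s$ they lie in $[-1,0]$ by superadditivity. Hence $|x_{ct}|\le1$. The term $g(t)$ drops out by period invariance, and $\sum_cr_c=0$. Therefore
$$S\ge\sum a_{ct}x_{ct}=2+2b(W^+)+\sum_c\{2g(s(c))-1\}r_c\ge2+2b(W^+)-U.\qquad∎$$

**Proof of Theorem 1.** (i) The Cauchy–Schwarz inequality applied to both terms of (1) gives
$$\mathrm{DE}\ge(S/2)^2+\Lambda(U/2)^2.\tag{4}$$
Write $S=2(1+x)$. Lemma 1 gives $x\ge0$ and $U/2\ge(b-x)_+$, so $\mathrm{DE}\ge\Delta(b)$.

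(ii) Let $x$ attain the minimum defining $\Delta(b)$. Use (3) with an optimal packing and $\zeta=x/b$. Assign $\lceil G/2\rceil$ clusters to each of the sequences $0$ and $L$, and one to each intermediate sequence that occurs. This takes at most $G+L$ clusters. Share each sequence's coefficients equally among its clusters, and set $m_{ct}=N|a_{ct}|/S$.

The intermediate differences in (3) have total weight $\sum_\pi z_\pi(j-1)=1-b$. Thus
$$S=2b(1+\zeta)+2(1-b)=2(1+x).$$
The row sums are $\pm(b-x)/\lceil G/2\rceil$ in the outer sequences and zero elsewhere. By (1), $\mathrm{DE}\le(1+x)^2+\Lambda(b-x)^2$.

(iii) Here $U=0$, so $\mathrm{DE}\ge(S/2)^2\ge(1+b)^2$. The construction with $\zeta=1$ attains this and needs only one cluster per sequence. ∎

**Proof of Corollary 1.** Unbiasedness in the affine model gives
$$\sum a_{ct}=\sum t\,a_{ct}=0,\qquad \sum_eW_e=1,\qquad \sum_e eW_e=\bar e(w).$$
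Run the proof of Lemma 1 with $g(t)=t/L$ and $\tilde g(e)=e_+/L$. It uses only these identities, and gives $S\ge2$ and $S+U\ge2+2\bar e(w)/L$. Apply Proposition 1(i) and (4). ∎

For budgets B and C, the function $f$ is continuous, convex, positively homogeneous and symmetric, and $f(P,Q)\ge P+Q$. Define
$$K=\{(p,q):\ pP+qQ\le f(P,Q)\text{ for all }P,Q\ge0\}.$$
This set is convex, symmetric and closed under decreasing either coordinate. By definition, $(p,0)\in K$ if and only if $p\le\nu$. For any pairs $(p_s,q_s)\in K$ and any flow,
$$\sum_sf(P_s,Q_s)\ge\sum_s(p_sP_s+q_sQ_s)=\sum_{s,t}y_{st}(p_s+q_t).\tag{5}$$

**Lemma 2 (Certificates).** Consider a design under budget B or C, and fix $(\mu,\theta)$. Suppose that for each cluster there is $(p,q)\in K$ with $p,q\ge0$ and $-q\le\mu_t+\theta_{t-s(c)}\le p$ for all $t$. Then every unbiased linear estimator of $\tau_w$ has $2\sqrt{\mathrm{DE}}\ge\sum_ew_e\theta_e$.

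*Proof.* Let a cluster have $n_c$ participants, coefficient vector $a$, mean vector $x$ and variance contribution $V_c$. It suffices to show that
$$a^\top x\le\sqrt{n_cV_c}/\sigma.\tag{6}$$
Indeed, the left sides sum to $\sum w_e\theta_e$ by unbiasedness, and the right sides sum to at most $2\sqrt{\mathrm{DE}}$ by Cauchy–Schwarz.

Under B, let $P$ and $Q$ be the total positive and negative masses of $a$. Then $a^\top x\le pP+qQ\le f_\Lambda(P,Q)$, and (1) gives $f_\Lambda(P,Q)^2\le n_cV_c/\sigma^2$.

Under C, suppose $k$ cells are sampled, and let $J$ be the $k\times k$ matrix of ones. Then $n_cV_c/\sigma^2=k\,a^\top(I+\phi J)a$. So (6) follows from Cauchy–Schwarz once we show
$$F:=k^{-1}x^\top(I+\phi J)^{-1}x\le1.$$
Put $h=(p+q)/2$ and $d=(p-q)/2$. Replacing $x$ by $-x$ if necessary, assume $d\ge0$. Test the definition of $K$ at $P+Q=h$, $P-Q=d/(1+2\phi)$, and at $(P,Q)=(1,0)$. This gives
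$$H_1:=h^2+\frac{d^2}{1+2\phi}\le1,\qquad H_2:=\frac{(h+d)^2}{1+\phi}\le1.$$
Since $F$ is convex, we may assume that each entry of $x$ is $d\pm h$. If $v$ is the absolute value of the average sign, then
$$F\le h^2(1-v^2)+\frac{(d+hv)^2}{1+k\phi}.$$
If $v=0$, then $k\ge2$ and $F\le H_1$. Otherwise $k\ge1/v$. Put $\beta=v^2(1+\phi)/(v+\phi)$, which lies in $[0,1]$. Comparing the coefficients of $h^2$, $hd$ and $d^2$ verifies the identity
$$h^2(1-v^2)+\frac{v(d+hv)^2}{v+\phi}=(1-\beta)H_1+\beta H_2-\frac{\phi(1-v)^2d^2}{(v+\phi)(1+2\phi)}.$$
The left side is at least $F$, and the right side is at most 1. ∎

**Proof of Theorem 2.** A minimising flow exists because $f$ is continuous and $f\ge P+Q$.

*Attainment.* Independent terms with variances $\sigma^2f_i^2/n_i$ have total variance $\sigma^2(\sum f_i)^2/\sum n_i$ when $n_i\propto f_i$. Consider a group of clusters with $n$ participants in all, used with coefficients $P$ and $-Q$ in two periods.

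Under B, splitting each cluster's participants in the ratio $P:Q$ gives variance $\sigma^2f_\Lambda(P,Q)^2/n$. Under C, a two-cell group has variance $\sigma^2f_{1+2\phi}(P,Q)^2/n$, and a one-cell group with coefficient $P$ has variance $\sigma^2(1+\phi)P^2/n$. Splitting the group as in the definition of $f$ therefore gives $\sigma^2f(P,Q)^2/n$. Under either budget, the variance is no larger if the two periods coincide.

Given a flow, create for each $y_{st}>0$ a group in sequence $s$, with coefficient $y_{st}$ in period $t$ and $-Q_sy_{st}/P_s$ in period $s$. If $P_s=0$, use one group with coefficient $-Q_s$ in period $s$. The coefficients in period $t$ sum to $Q_t-Q_t=0$, and $W=w$. By homogeneity, the prices in sequence $s$ add up to $f(P_s,Q_s)$. A minimising flow thus gives $\mathrm{DE}\le\Psi^2/4$.

*Duality.* The vectors $(P_s,Q_s)_s$ of flows form a polyhedron. It meets the interior of the positive orthant, since loops $y_{ss}$ can be added. The optimality condition for convex minimisation (Rockafellar, 1970, Theorem 27.4) then gives a subgradient of $\sum_sf$ at the minimiser whose linear form is minimised over the polyhedron at the same point. By homogeneity, this subgradient consists of pairs $(p_s,q_s)\in K$, and its linear form has minimum $\Psi$.

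So the right side of (5) is at least $\Psi$ for every flow. The entries $y_{st}$ with $t\le s$ may be arbitrarily large, and hence
$$p_s+q_t\ge0\quad(t\le s),\qquad\sum_ew_e\min_s(p_s+q_{s+e})\ge\Psi.\tag{7}$$

*Rearrangement.* We make three changes. Each preserves (7) and membership of $K$.

First, put $p'_s=\max_{r\ge s}p_r$ and $q'_s=\min_{r\ge s}q_r$. If $p'_s=p_r$ with $r\ge s$, then $(p'_s,q'_s)\le(p_r,q_r)$, so the new pair is in $K$. If $q'_{s+e}=q_{s+e+j}$ with $j\ge0$, then $p'_s+q'_{s+e}\ge p_{s+j}+q_{s+e+j}$. Also $p'_s+q'_t\ge p_L+\min_rq_r\ge0$. We may thus assume that $p$ is non-increasing and $q$ is nondecreasing.

Second, the reflected family $(q_{L-s},p_{L-s})$ has all the same properties, and these properties define a convex set. Averaging the two families gives $p_L=q_0$. This common value is nonnegative by (7), so all $p_s$ and $q_s$ are nonnegative. Then $(0,q_s)\in K$, so $q_s\le\nu$.

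Third, $(\nu-q_s,q_s)\in K$ by convexity. Replace $p_s$ by $\max(p_s,\nu-q_s)$.

*Lower bound.* Set $\mu_t=-q_t$ and $\theta_e=\min_s(p_s+q_{s+e})$ for $e\ge1$. Since $q$ is nondecreasing and $p_s+q_s\ge\nu$, we have $\theta_e\ge\nu$. In sequence $s$, a control cell has mean $-q_t\in[-q_s,0]$. A treated cell has mean $\theta_{t-s}-q_t\in[0,p_s]$. Lemma 2 and (7) give $2\sqrt{\mathrm{DE}}\ge\Psi$. ∎

**Proof of Corollary 2.** (i) Use an optimal packing, choose $\zeta$ with $f(1,\zeta)=\nu$, and give each parenthesised term of (3) its own group. Since $f(1,1)=2$, the prices total $2\nu b+2(1-b)$. With fixed effects, $\zeta=1$ makes every row sum zero and gives $\mathrm{DE}=(1+b)^2$. This is the lower bound of Theorem 1(iii), whose proof holds for any $G$.

(ii) In a parallel design with treated sequence $s_0$, take $\theta_e=2\nu$ for $e\ge1$ and $\mu_t=-\nu\mathbf 1\{t>s_0\}$. The means of each cluster lie in $[0,\nu]$ or in $[-\nu,0]$, so Lemma 2 gives $\mathrm{DE}\ge\nu^2$. If $b<1$, part (i) does strictly better.

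If $b=1$, the relay design is parallel and has $\mathrm{DE}=\nu^2$. Take $(p_s,q_s)=(\nu,0)$ for $s<L/2$ and $(0,\nu)$ otherwise. By Proposition 1(iv), every $y_{st}>0$ with $s<t$ has $s<L/2<t$. So (5) gives $\Psi\ge2\nu$.

(iii) Each cluster of the design contributes one cell, or two cells with coefficients of opposite signs. Its variance is therefore largest at the smallest allowed correlation. The exchangeable matrix with that correlation is in the class, and the design is optimal there. ∎

**Proof of Theorem 3.** Fixed effects are covered by Corollary 2(i). Otherwise, let $\lambda=\Lambda$ under B and $\lambda=1+2\phi$ under C. Consider the elliptical arc
$$(p,q)=(h+d,\ h-d),\qquad h=\cos\xi,\quad d=\sqrt\lambda\sin\xi,\quad 0\le\xi\le\xi_0=\arctan\min(\lambda^{1/2},\lambda^{-1/2}).$$
Along the arc $q\ge0$, and $p$ increases from 1 to $\nu_\lambda=\min_{\zeta\ge0}f_\lambda(1,\zeta)\ge\nu$. The arc is the graph of a concave function $q=\omega(p)$ with $\omega(1)=1$ and $\omega'(1)=-1$. Its points with $p\le\nu$ lie in $K$. This follows from Cauchy–Schwarz and, under C, from $q\le p\le\sqrt{1+\phi}$.

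Define
$$\eta(v)=1+(\nu-1)(2v-1)\ \text{ on }[\tfrac12,1],\qquad \eta(v)=\omega(\eta(1-v))\ \text{ on }[0,\tfrac12].$$
The slopes agree at $\frac12$, so $\eta$ is concave. It is also nonnegative. The pairs $(p_s,q_s)=(\eta(1-s/L),\eta(s/L))$ lie in $K$, and concavity gives $p_s+q_{s+e}\ge\eta(1)+\eta(e/L)$. By (5),
$$\Psi\ge\nu+\frac1L\sum_{e=1}^L\eta(e/L).$$

Let $\delta(p)=2-p-\omega(p)$, which is convex and increasing with $\delta(1)=0$. Put $E=\int_1^\nu\delta(p)\,dp$. On $[0,\frac12]$, the function $\eta$ falls short of $1+(\nu-1)(2v-1)$ by $\delta(\eta(1-v))$, which decreases in $v$. Bounding the sum of these shortfalls by its integral gives
$$\Psi\ge\Psi_\triangle-\frac{E}{2(\nu-1)},\qquad \Psi_\triangle=2(1-b+\nu b)\ge\nu+1,$$
where $b=T/(2L)$. To obtain $\Psi/\Psi_\triangle\ge39/40$, it suffices to show that $E/(\nu^2-1)\le1/20$.

This ratio increases with the upper limit $\nu$, because $\delta(p)/p$ is increasing. We may therefore take $\nu=\nu_\lambda$. Now let $h$ and $d$ denote their values at $\xi_0$, so that $h\ge2^{-1/2}>0.7$. On the arc, $\delta=2(1-\cos\xi)$. Integrating, and using the Cusa–Huygens inequality $\xi\ge3\sin\xi/(2+\cos\xi)$, gives
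$$E=\sqrt\lambda\,\{(2-h)\sin\xi_0-\xi_0\}-(1-h)^2\le\frac{d(1-h^2)}{2+h}-(1-h)^2.$$

If $\lambda\le1$, then $d=(1-h^2)/h$ and $\nu=1/h$. Hence
$$\frac E{\nu^2-1}\le\frac{h(1-h)}{(1+h)(2+h)}\le\frac{0.21}{4.59}<\frac1{20}.$$

If $\lambda\ge1$, then $d=h$ and $\nu=2h$. Hence
$$\frac E{\nu^2-1}\le\frac{2(1-h)(h^2+h-1)}{(2+h)(4h^2-1)}.$$
This is at most $1/20$ when $44h^3+8h^2-81h+38\ge0$. The cubic is convex for $h>0$. Its tangent at $3/4$ is $\frac5{16}+\frac{21}4(h-\frac34)$, which is positive for $h\ge0.7$. ∎

**Proof of Theorem 4.** For $T\ge4$ we have $b\le2/3$, so $\mathrm{DE}\le(1+2\nu)^2/9$. We must show that
$$(1+2\nu)^2(3-3R+R^2)<27.$$
For $R\le\frac12$, put $x=\sqrt{1-R}=1/\nu$, so that $2^{-1/2}\le x<1$. The left side equals $(1+2/x)^2+(x+2)^2+x^2(x+2)^2$. This function is convex, is below 26 at $x=2^{-1/2}$, and equals 27 at $x=1$.

For $R\ge\frac12$, we have $(1+2\nu)^2=(1+4\sqrt R)^2\le21(R+\frac15)$. The cubic $21(R+\frac15)(3-3R+R^2)$ has its maximum on $[\frac12,1]$ at $R=\frac23$, where it equals $1183/45<27$.

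For the full-panel bound, view each treatment sequence as a step function $D_c(v)=\mathbf 1\{v>v_c\}$ on $[0,1]$. For the GLS fit of the IT model, $1/(4\,\mathrm{DE})$ is the minimum over functions $\mu$ of the cluster average of
$$\int(D_c-\mu)^2-R\Big\{\int(D_c-\mu)\Big\}^2.$$
Restricting $\mu$ to be constant within periods changes nothing, since the average of the $D_c$ is a minimiser. For $\mu(v)=(1-R)/2+Rv$, the display equals $(1-R+R^2/3)/4$ whatever the value of $v_c$. ∎

**Proof of Theorem 5.** Put $b'=L/\{2(L-1)\}$. Let $\chi'$ equal the array $\chi$ of Lemma 1, except that $\chi'_{cL}=-1$ when $s(c)\ge1$. All clusters are treated in period $L$, and the coefficients of the changed cells sum to $-W_L=-1/L$. Hence
$$S\ge\sum a_{ct}\chi'_{ct}=2T/L.$$
Since $s(c)\le L-1$, the array $\chi'_{ct}+2(s(c)-t)_+/(L-1)$ lies in $[-1,1]$. Write $(s-t)_+=(t-s)_+-t+s$ and argue as in Lemma 1, using $\bar e(u)=T/2$. This gives
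$$S+U\ge\frac{2T}L+\frac T{L-1}=\frac{2T}L(1+b').$$
The lower bound follows from (4).

For attainment, build a relay on periods $0,\dots,L-1$, with sequence $L-1$ in the role of the wait-list. Use the patterns

- $(e,L-1-e)$ for $1\le e\le L-2$, each with weight $1/(2L)$;
- $(L-1)$, with weight $2/L$;
- $(1,\dots,1)$ with $L-1$ entries, with weight $1/\{L(L-1)\}$.

For half of the weight of $(L-1)$, move both of its period-$(L-1)$ measurements to period $L$. That term then estimates $\theta_L-\theta_1$, and the whole estimator is unbiased for TATE. The entries have total weight $T/L$ and the patterns have total weight $b'T/L$. So
$$S=2(T/L)(1+\zeta b'),\qquad U=2(T/L)b'(1-\zeta),$$
and the allocation in the proof of Theorem 1 applies.

Finally, $\Delta(b)\le\Delta(\kappa b)\le\kappa^2\Delta(b)$ for $\kappa\ge1$. Taking $b=T/(2L)$ and $\kappa=L^2/(L^2-1)$ gives the bounds on the ratio. ∎

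**Proof of Theorem 6.** The case $\gamma=0$ is Theorem 1. Let $\ell<\infty$. Both $W$ and $w^\ell$ sum to one, so $\Gamma(W)\le\Gamma(w^\ell)$ means $\lVert W\rVert_2\le\lVert w^\ell\rVert_2$. Use (2) with $g(t)=t/L$, and then Cauchy–Schwarz, which is an equality for $w^\ell$:
$$Lb(W^+)\ge\sum_eeW_e^+\ge\sum_e\min(e,\ell)W_e=\ell-\sum_e(\ell-e)_+W_e\ge\ell-\sum_e(\ell-e)_+w^\ell_e=\bar e(w^\ell).$$
Lemma 1 and (4) give the lower bound. Since $w^\ell$ is non-increasing, $b(w^\ell)=b_\gamma$, and Theorem 1 gives attainment.

For $\ell\ge L$, the vector $w^\ell-u$ is a negative multiple of $e-T/2$. This gives the formula for $b_\gamma$, and $\Gamma(w^L)^2=T/\{3(L-1)\}$ gives its range.

With no constraint on $\Gamma$, we still have $b(W^+)\ge1/L$, and hence $\mathrm{DE}\ge\Delta(1/L)$. The function $\Delta(b)/(1+b)^2$ is non-increasing in $b$. Therefore
$$\frac{\Delta\{T/(2L)\}}{\Delta(1/L)}\le\Big(\frac{3L+1}{2L+2}\Big)^2<\frac94.\qquad∎$$
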